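\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Focal submanifolds and curvature functionals]{Focal submanifolds of isoparametric hypersurfaces as critical points of curvature functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The focal submanifolds of isoparametric hypersurfaces in spheres are known to be Willmore. We first show that they are critical for every functional built from the characteristic polynomials of the shape operators. We then determine which of them are critical for all isometry-invariant curvature functionals, or equivalently for all conformally invariant ones. These are exactly the weakly reflective focal submanifolds, and we list them. We also complete the classification of the Normal-Yang-Mills and Tangent-Yang-Mills focal submanifolds. Three sporadic examples appear, with multiplicities $(12,51)$, $(15,112)$ and $(16,111)$.
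\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a compact submanifold of the unit sphere $S^{n+p}$. Write $h$ for its second fundamental form, $h^\circ$ for the trace-free part of $h$, and $S_\eta$ for the shape operator of a normal vector $\eta$. By a \emph{geometric functional} we mean an integral
$$\int_M L(h,\nabla h,\dots,\nabla^kh)\,dv,$$
where $L$ is a smooth $O(n)\times O(p)$-invariant function of the components in orthonormal frames. It is enough that $L$ be defined near the values taken on $M$. Suppose that $L$ depends only on $h^\circ$, is smooth where $h^\circ\ne0$, and is positively homogeneous of degree $n$. Then the functional is conformally invariant, and we call it \emph{conformal}. The basic example is the Willmore functional $\int_M|h^\circ|^n\,dv$, whose critical points are the Willmore submanifolds.

Tang and Yan \cite{TY1} found Willmore submanifolds among the focal submanifolds of isoparametric hypersurfaces. Qian, Tang and Yan \cite{QTY} proved that both focal submanifolds are Willmore whenever the number $g$ of distinct principal curvatures is four. Xie \cite{Xie} treated $g=6$, using homogeneity, and concluded that the same holds for every $g$. In this paper we ask for which functionals this remains true. For $g\le2$ the focal submanifolds are points or great spheres, so \emph{we assume $g\ge3$ throughout}.

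Let $\sigma_r(S_\eta)$ be the $r$-th elementary symmetric function of the eigenvalues of $S_\eta$. It is a homogeneous polynomial of degree $r$ in $\eta\in\R^p$. We call $L(h)$ \emph{spectral} if it is a smooth $O(p)$-invariant function of the $n$ polynomials $\eta\mapsto\sigma_r(S_\eta)$, $1\le r\le n$.

\begin{thm}\label{thm1}
Every focal submanifold of an isoparametric hypersurface in a unit sphere is critical for $\int_ML(h)\,dv$ whenever $L$ is spectral.
\end{thm}

\begin{rem}
The functions $|h|^2$, $|\tr h|^2$ and the even order mean curvatures are spectral, and so is any smooth function of them. Hence Theorem \ref{thm1} contains the Willmore theorems of \cite{TY1,QTY,Xie}. Its proof uses no classification. It relies on Newton transformations, as in Reilly \cite{Re}. For the total mean curvatures of higher order and their relation to austere submanifolds, see Xu and Ge \cite{XG}.
\end{rem}

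One would like to remove the word ``spectral''. For homogeneous families this is possible by symmetry, in the spirit of \cite{HL,XL}. To state the general answer we recall the inhomogeneous families.

Let $P_0,\dots,P_m$ be symmetric matrices on $\R^{2l}$ with $P_aP_b+P_bP_a=2\delta_{ab}\Id$. Then $l$ is a multiple of $\delta(m)$, where
$$\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8,\qquad \delta(m+8)=16\,\delta(m).$$
If $l-m-1>0$, Ferus, Karcher and M\"unzner \cite{FKM} showed that the level sets of $\sum_a\la P_ax,x\ra^2$ in $S^{2l-1}$ form an isoparametric family with $g=4$ and multiplicities $(m_1,m_2)=(m,l-m-1)$. Such a family is said to be of \emph{FKM-type}. Its focal submanifolds are
\begin{align*}
M_+&=\{x\in S^{2l-1}:\la P_ax,x\ra=0\text{ for all }a\},\\
M_-&=\{x\in S^{2l-1}:Px=x\text{ for some }P\in\Sigma\},
\end{align*}
where $\Sigma=\{\sum t_aP_a:\sum t_a^2=1\}$. When $4\mid m$, the family is \emph{definite} if $P_0\cdots P_m=\pm\Id$, and \emph{indefinite} otherwise.

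Every isoparametric family in a sphere is homogeneous or of FKM-type. This is the outcome of work of Cartan (see \cite{CR}) and M\"unzner \cite{Mu}, of \cite{Ab,DN,Mi} for $g=6$, and of \cite{St,CCJ,Im,Chi} for $g=4$.

We say that a focal submanifold is \emph{of type $(*)$} if it is congruent to the $M_+$ of a family of FKM-type such that
\begin{equation}\tag{$*$}
4\le m_1<m_2,\quad\text{and the family is indefinite if }m_1=4 .
\end{equation}
Following Ikawa, Sakai and Tasaki \cite{IST}, we call $M$ \emph{weakly reflective} if for each $x\in M$ and $\eta\in T_x^\perp M$ some isometry of the sphere preserves $M$, fixes $x$ and sends $\eta$ to $-\eta$. Our main result is the following.

\begin{thm}\label{thm2}
For a focal submanifold $M$ of an isoparametric hypersurface in a unit sphere, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is critical for every geometric functional;
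\item[(ii)] $M$ is critical for every conformal functional;
\item[(iii)] $M$ is weakly reflective;
\item[(iv)] $M$ is not of type $(*)$.
\end{itemize}
\end{thm}

Invariant polynomials in $h$ that are not spectral first occur in degree four. Examples are $|R^\perp|^2$ and $|R|^2$, where $R^\perp$ and $R$ are the normal and Riemannian curvature tensors. Ge, Xiao and Zhang \cite{GXZ} call the critical points of the corresponding integrals \emph{Normal-Yang-Mills} and \emph{Tangent-Yang-Mills} submanifolds. They showed that the two conditions are equivalent for $M_+$ of FKM-type, and decided them for $m_1\le4$. We decide them for all focal submanifolds.

\begin{thm}\label{thm3}
Let $M$ be a focal submanifold of an isoparametric hypersurface in a unit sphere, and let $L$ be any one of $|R^\perp|^2$, $|R|^2$, $|\Ric|^2$. Then $M$ is critical for $\int_ML\,dv$ if and only if either $M$ is not of type $(*)$, or $M$ is the $M_+$ of FKM-type with
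$$(m_1,m_2)=(12,51),\quad(15,112)\quad\text{or}\quad(16,111).$$
In these cases $M$ is critical for every invariant polynomial $L(h)$ of degree at most four.
\end{thm}

\begin{rem}
(1) By Theorem \ref{thm2}, the Willmore theorem extends to all conformal functionals for every $M_-$ of FKM-type and for infinitely many $M_+$, but not for all focal submanifolds. The smallest counterexample is the indefinite $M_+^{18}\subset S^{23}$ with multiplicities $(4,7)$. An intrinsic counterpart of condition (i) was studied by Bleecker \cite{Bl}.

(2) The classification of isoparametric hypersurfaces is used only to know that Section \ref{sec3} covers all focal submanifolds not of type $(*)$.
\end{rem}

\section{Isoparametric foliations and first variations}

\subsection{Preliminaries}
Let $\{e_i\}$ and $\{\xi_a\}$ be local orthonormal tangent and normal frames. Put
$$S_a=S_{\xi_a}=(h^a_{ij}),\qquad A=\sum_aS_a^2 .$$
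Commas denote covariant derivatives, and repeated tangent indices are summed. The first variation of a geometric functional along a normal field $V$ has the form $\int_M\la\EL(L),V\ra\,dv$. Thus $M$ is critical exactly when the normal field $\EL(L)$ vanishes.

If $L=L(h)$, its \emph{gradient} is the normal-valued symmetric tensor $Z=\sum Z_a\xi_a$ defined by $dL=\sum_a\tr(Z_a\,dS_a)$.

\begin{lem}\label{lem:EL}
If $M$ is minimal and $L=L(h)$ has gradient $Z$, then
\begin{equation}\label{EL}
\EL(L)=\Div\Div Z+\sum_a\Big(\sum_b\tr(Z_bS_aS_b)+\tr Z_a\Big)\xi_a .
\end{equation}
\end{lem}

\begin{proof}
Consider a variation with normal velocity $V=\sum V^a\xi_a$, and transport the normal frame by the normal connection. In fixed coordinates on $M$, orthonormal at the point considered,
$$\partial_tg_{ij}=-2(S_V)_{ij},\qquad \partial_th^a_{ij}=V^a_{,ji}-(S_aS_V)_{ij}+V^a\delta_{ij}.$$
The tangent frame stays orthonormal if $\partial_te_i=S_Ve_i$. In this frame
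$$\partial_th^a_{ij}=V^a_{,ji}+(S_VS_a)_{ij}+V^a\delta_{ij}.$$
The volume element is stationary because $M$ is minimal. Pair with $Z$ and integrate by parts twice.
\end{proof}

We use the following results of M\"unzner \cite{Mu} (see also \cite{CR}). A focal submanifold $M$ is connected and minimal. For a unit normal $\eta$, the eigenvalues of $S_\eta$ are $\cot(j\pi/g)$, $1\le j\le g-1$, with multiplicities independent of $\eta$ and of the base point. In particular $|h|=|h^\circ|$ is a positive constant on $M$.

\subsection{Proof of Theorem \ref{thm1}}
Let $\mathcal P_r$ be the space of homogeneous polynomials of degree $r$ on $\R^p$. Write $L=\Phi(\sigma_1,\dots,\sigma_n)$, where $\Phi$ is an $O(p)$-invariant function on an open subset of $\bigoplus_r\mathcal P_r$.

On a focal submanifold, $(\sigma_1,\dots,\sigma_n)$ is one and the same point of $\bigoplus_r\mathcal P_r$ for all base points and all frames. This point is therefore fixed by $O(p)$, and the differential of $\Phi$ there is an invariant linear form. Every invariant linear form on $\mathcal P_r$ is a multiple of integration over $S^{p-1}$. Hence there are constants $c_r$ such that, along $M$,
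$$Z_a=\sum_rc_r\int_{S^{p-1}}\la\eta,\xi_a\ra\,T_{r-1}(S_\eta)\,d\eta .$$
Here $T_{r-1}(S)=\sum_{j=0}^{r-1}(-1)^j\sigma_{r-1-j}(S)S^j$ is the Newton transformation, which is the gradient of $\sigma_r$.

Fix $x\in M$ and take frames that are parallel at $x$. Let $\eta$ have constant coefficients in the normal frame. By the Codazzi equation, $\nabla S_\eta$ is totally symmetric at $x$. On the other hand,
$$T_{r-1}(S)^i_j=\frac1{(r-1)!}\,\delta^{i\,i_1\dots i_{r-1}}_{j\,j_1\dots j_{r-1}}S^{j_1}_{i_1}\cdots S^{j_{r-1}}_{i_{r-1}},$$
where the generalized Kronecker symbol is alternating. So $\Div T_{r-1}(S_\eta)=0$ at $x$. It follows that $\Div Z=0$ on $M$.

It remains to treat the algebraic terms in \eqref{EL}. For unit $\eta$, the operator $T_{r-1}(S_\eta)$ is a polynomial in $S_\eta$ with constant coefficients. Its trace is thus constant, which gives $\tr Z_a=0$. Moreover
$$\sum_b\tr(Z_bS_aS_b)=\sum_rc_r\int_{S^{p-1}}\tr\big(S_\eta T_{r-1}(S_\eta)S_a\big)\,d\eta .$$
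Differentiate $\tr S_\eta^{j+1}=\mathrm{const}\cdot|\eta|^{j+1}$ in the direction $\xi_a$. This shows that $\tr(S_\eta^jS_a)$ is a constant multiple of $\la\eta,\xi_a\ra$ on $S^{p-1}$. The last integrals therefore vanish, and $\EL(L)=0$. \qed

\subsection{Polynomials of degree four}

\begin{lem}\label{lem:quartic}
Every invariant polynomial $L(h)$ of degree at most four is the sum of $c\,\tr A^2$ and a spectral polynomial, for some constant $c$. For $|R^\perp|^2$, $|R|^2$ and $|\Ric|^2$ one can take $c=6$, $4$ and $1$ respectively.
\end{lem}

\begin{proof}
By Weyl's first fundamental theorem, $L$ is a combination of products of traces of words in the $S_a$, with the normal indices contracted in pairs. The trace of a word of length $r\le3$ is symmetric in its indices, so it is a polarization of $\tr S_\eta^r$. Products of such traces are spectral.

This leaves $\tr A^2$ and $\sum_{a,b}\tr(S_aS_bS_aS_b)$. The combination
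$$2\tr A^2+\sum_{a,b}\tr(S_aS_bS_aS_b)$$
is a multiple of $\int_{S^{p-1}}\tr S_\eta^4\,d\eta$, so it is spectral. Finally, modulo spectral terms, the Ricci and Gauss equations give
$$|R^\perp|^2\equiv2\tr A^2-2\sum\tr(S_aS_bS_aS_b),\qquad |R|^2\equiv-2\sum\tr(S_aS_bS_aS_b),$$
and $|\Ric|^2\equiv\tr A^2$.
\end{proof}

\section{Weakly reflective focal submanifolds}\label{sec3}

This section proves (iv)$\Rightarrow$(iii)$\Rightarrow$(i) in Theorem \ref{thm2}. The implication (i)$\Rightarrow$(ii) is trivial.

The field $\EL(L)$ is invariant under every isometry of the sphere that preserves $M$. If $M$ is weakly reflective, we apply the definition to $\eta=\EL(L)(x)$ and get $\eta=-\eta$. Thus (iii) implies (i). To prove that (iv) implies (iii), we go through the classification.

\subsection{Homogeneous families}
Here $M$ is a singular orbit of a cohomogeneity one action. The isotropy group is transitive on the unit normal sphere, so $M$ is weakly reflective. This observation is due to Podest\`a \cite{Po}; see also \cite{IST}.

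\subsection{$M_-$ of FKM-type}
Denote by $E_\pm(P)$ the $\pm1$-eigenspaces of $P\in\Sigma$. Both have dimension $l$. An orthogonal map that normalizes $\Span\{P_a\}$ preserves $\Sigma$, and hence preserves $M_+$ and $M_-$. Every $P\in\Sigma$ is such a map.

Let $x\in M_-$ and $Px=x$. The unit sphere of $E_+(P)$ lies in $M_-$, so $T_x^\perp M_-\subset E_-(P)$. Thus $P$ fixes $x$ and reverses all normal vectors at $x$.

\subsection{$M_+$ of FKM-type}
The normal space at $x\in M_+$ has the orthonormal basis $P_0x,\dots,P_mx$. Given $P\in\Span\{P_a\}$, it therefore suffices to find an orthogonal map $U$ normalizing $\Span\{P_a\}$ with
\begin{equation}\label{U}
Ux=x,\qquad UPU^{-1}=-P .
\end{equation}

If $m_1\ge4$ and $m_2\le m_1$, the values of $\delta$ show that $(m_1,m_2)$ is one of $(4,3)$, $(5,2)$, $(6,1)$, $(8,7)$, $(9,6)$. We use two facts from \cite{FKM}.
\begin{itemize}
\item The families with $m_1=1,2$, the definite families with $m_1=4$, and the family $(9,6)$ are homogeneous.
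\item The indefinite family $(4,3)$ and the families $(5,2)$, $(6,1)$ are congruent to the families $(3,4)$, $(2,5)$, $(1,6)$ respectively, with $M_+$ and $M_-$ interchanged.
\end{itemize}
These cases are covered by the two preceding subsections. Only $m_1=3$ and the two families $(8,7)$ remain.

\subsubsection{The case $m_1=3$}
Let $C^0$ and $C^1$ be the spans of the even and of the odd products of $P_0,\dots,P_3$. A product of three distinct $P_a$ is skew-symmetric, and $\la P_ax,x\ra=0$. Hence $C^0x\perp C^1x$. The space $C^0x\oplus C^1x$ and its orthogonal complement are invariant under all $P_a$.

Define $U$ to be $\Id$ on $C^0x$, $-\Id$ on $C^1x$, and $P_0P_1P_2P_3$ on the complement. Then $U$ is orthogonal, fixes $x$, and anticommutes with every $P_a$.

\subsubsection{The case $(8,7)$}
Here $\R^{32}=\R^{16}\oplus\R^{16}$ and $P_a=Q_a\oplus\varepsilon Q_a$, where $\varepsilon=\pm1$ and $Q_0,\dots,Q_8$ is a Clifford system on $\R^{16}$. We need some standard facts about $Spin(9)$ and triality; see \cite{Ha}.

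Each $u\neq0$ in $\R^{16}$ is fixed by a unique unit element $Q\in\Span\{Q_a\}$, and $\sum\la Q_au,u\ra Q_a=|u|^2Q$. The stabilizer $Spin(8)$ of $Q$ acts as $SO(8)$ on each of $E_+(Q)$, $E_-(Q)$ and $Q^\perp\subset\Span\{Q_a\}$. The subgroup fixing a plane of $E_+(Q)$ pointwise is $Spin(6)=SU(4)$, and it is transitive on the unit sphere of $Q^\perp$. The subgroup fixing nonzero vectors of $E_+(Q)$ and of $E_-(Q)$ is $G_2$. It fixes a line in $Q^\perp$ and is transitive on the unit sphere orthogonal to that line.

Let $x=(u,v)\in M_+$ and $P=D\oplus\varepsilon D$ with $D\in\Span\{Q_a\}$. The equations of $M_+$ say that $|u|=|v|$, $Qu=u$ and $Qv=-\varepsilon v$ for some unit $Q$.

Suppose $\varepsilon=-1$. Choose $\gamma\in Spin(8)$ interchanging $u,v\in E_+(Q)$. After composing with an element of $SU(4)$ that fixes $u$ and $v$, we may assume $\gamma D\gamma^{-1}=D$. Then $U(u',v')=(\gamma v',\gamma u')$ satisfies \eqref{U}.

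Suppose $\varepsilon=1$. Then $v=Q'u$ for a unique unit $Q'\in Q^\perp$. The maps
$$U_1(u',v')=(Qu',-Qv'),\qquad U_2(u',v')=(Q'v',Q'u')$$
fix $x$. Conjugation by $U_1U_2$ acts on $\Span\{P_a\}\cong\Span\{Q_a\}$ as $-1$ on $\Span\{Q,Q'\}$ and as $+1$ on its orthogonal complement. The group $G_2$ fixing $u$ and $v$ also fixes $Q$ and $Q'$. Some $\gamma\in G_2$ reverses the component of $D$ orthogonal to $Q$ and $Q'$. Then $U=(\gamma\oplus\gamma)U_1U_2$ satisfies \eqref{U}.

This proves that (iv) implies (iii).

\section{$M_+$ of FKM-type and functionals of degree four}

In this section $M=M_+$ is of FKM-type. Thus $n=m+2m_2$, and we take $\xi_a=P_ax$ for $0\le a\le m$. Any orthonormal basis of $\Span\{P_a\}$ may serve as $P_0,\dots,P_m$.

\subsection{The Euler--Lagrange equation}
The shape operators are $S_aX=-(P_aX)^\top$. For unit $\eta$, the eigenvalues $1,-1,0$ of $S_\eta$ have multiplicities $m_2,m_2,m$. The vector fields $K_{ab}=P_aP_bx$, $a\ne b$, are generated by isometries that preserve $M_+$. Subtracting from $P_aX$ its components along $x$ and the $P_bx$ gives
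\begin{equation}\label{SX}
|S_aX|^2=|X|^2-\sum_{b\ne a}\la X,K_{ab}\ra^2 .
\end{equation}
Consequently, as in \cite{TY1},
\begin{equation}\label{AB}
A=(m+1)\Id-2B,\qquad B=\sum_{a<b}K_{ab}\otimes K_{ab}.
\end{equation}
Since the $K_{ab}$ are Killing fields, $\la A\dot c,\dot c\ra$ is constant along every geodesic $c$. This recovers a result of Tang and Yan \cite{TY2}:
\begin{equation}\label{cyc}
A_{ij,k}+A_{jk,i}+A_{ki,j}=0 .
\end{equation}
As $\tr A$ is constant, it follows that $\Div A=0$.

Polarizing $S_\eta^3=|\eta|^2S_\eta$ and $\tr S_\eta^2=2m_2|\eta|^2$, we obtain
\begin{equation}\label{pol}
AS_a+S_aA+\sum_bS_bS_aS_b=(m+3)S_a,\qquad \tr(S_aS_b)=2m_2\delta_{ab}.
\end{equation}
The trace of the first identity gives $\tr(S_aA)=0$, as noted in \cite{Xie}.

For a set $I=\{i_1<\dots<i_s\}$ of indices, write $P_I=P_{i_1}\cdots P_{i_s}$. On $E_+(P_0)$ and on $E_-(P_0)$ define the quartic form
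$$G(y)=\sum_{I\subset\{1,\dots,m\},\ |I|=4}\la P_Iy,y\ra^2 .$$
Write $x=y+z$ with $y\in E_+(P_0)$ and $z\in E_-(P_0)$. Then $x\in M_+$ if and only if
\begin{equation}\label{yz}
|y|^2=|z|^2=\tfrac12,\qquad\la P_jy,z\ra=0\quad(1\le j\le m).
\end{equation}

An algebraic criterion for the two Yang--Mills conditions on $M_+$ was first given in \cite{GXZ}. We derive one in the form that we need.

\begin{lem}\label{lem:E}
On $M_+$ we have $\EL(\tr A^2)=-20\sum_a\tr(S_aA^2)\,\xi_a$. At $x=y+z$,
$$\la\EL(\tr A^2),P_0x\ra=480\,\big(G(y)-G(z)\big).$$
\end{lem}

\begin{proof}
Put $t_a=\tr(S_aA^2)$ and $t'_a=\sum_b\tr(S_aS_bAS_b)$. Pairing the first identity of \eqref{pol} with $A$ gives $t_a'=-2t_a$.

The gradient of $\tr A^2$ is $Z_a=2(AS_a+S_aA)$. Hence $\tr Z_a=0$ and
$$\sum_b\tr(Z_bS_aS_b)=2(t_a+t'_a)=-2t_a .$$
By the Codazzi equation and $\Div A=\Div h=0$, we have $\frac12Z^a_{ij,j}=A_{ik,j}h^a_{kj}+h^a_{kj,i}A_{kj}$. Differentiate once more. The products of first derivatives vanish by \eqref{cyc}, because $\nabla h$ is totally symmetric. So
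$$\tfrac12Z^a_{ij,ji}=A_{ik,ji}h^a_{kj}+\tr(A\,\Delta S_a),\qquad\text{where }\Delta S_a=(h^a_{jk,ii}).$$
The Ricci identity and the Gauss equation, together with $\Div A=0$ and $\tr(S_bA)=0$, give
$$A_{ik,ji}=\Big(nA-(\tr A)\Id-A^2+\sum_bS_bAS_b\Big)_{jk}.$$
Simons' identity \cite{Si} reads
$$\Delta S_a=(n-2m_2)S_a-AS_a-S_aA+2\sum_bS_bS_aS_b .$$
Therefore
$$\tfrac12Z^a_{ij,ji}=(-t_a+t'_a)+(-2t_a+2t'_a)=-9t_a .$$
The first assertion now follows from \eqref{EL}.

By \eqref{AB} and $\tr S_0=\tr(S_0A)=0$,
$$t_0=4\tr(S_0B^2)=-4\sum_{a<b}\sum_{c<d}\la K_{ab},K_{cd}\ra\la P_0K_{ab},K_{cd}\ra .$$
If the two pairs of indices coincide, the second factor is $\pm\la P_0x,x\ra=0$. If they share exactly one index, the first factor is zero. If they are disjoint and one contains $0$, the second factor vanishes because a product of three distinct $P_a$ is skew-symmetric.

Each four-element set $I\subset\{1,\dots,m\}$ arises from six of the remaining terms. Each of these six equals
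$$\la P_Ix,x\ra\la P_0P_Ix,x\ra=\la P_Iy,y\ra^2-\la P_Iz,z\ra^2 .$$
Thus $t_0=-24\,(G(y)-G(z))$.
\end{proof}

\subsection{The quartic form $G$}

\begin{lem}\label{lem:G}
Assume $(*)$. Then $G$ is constant on the unit sphere of $E_+(P_0)$ if and only if $(m,l)$ is $(12,64)$, $(15,128)$ or $(16,128)$. In these cases $G(y)=\frac2{l+2}\binom m4|y|^4$ on both $E_+(P_0)$ and $E_-(P_0)$.
\end{lem}

\begin{proof}
First let $m=4$. Then $G(y)=\la P_1P_2P_3P_4y,y\ra^2$. It is constant on the unit sphere only if the involution $P_0\cdots P_4$ is $\pm\Id$ on $E_+(P_0)$. This involution commutes with $P_1$, which interchanges $E_+(P_0)$ and $E_-(P_0)$. The family would then be definite, contrary to $(*)$.

Now let $m\ge5$, and take all traces on $E=E_+(P_0)$ or $E=E_-(P_0)$. Let $K$ be a nonempty proper subset of $\{1,\dots,m\}$ of even cardinality. Then $P_K$ anticommutes with $P_iP_j$ for $i\in K$, $j\notin K$, and $P_iP_j$ preserves $E$. So
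\begin{equation}\label{trace0}
\tr P_K=0 .
\end{equation}

Regard quartic forms on $E$ as symmetric $4$-tensors, with the usual inner product. For symmetric operators $C$ and $D$, the inner product of $\la Cy,y\ra^2$ and $\la Dy,y\ra^2$ is
$$\tfrac13\big((\tr CD)^2+2\tr(CDCD)\big).$$
For $|I|=|J|=4$ we have $P_I^2=\Id$ and $P_IP_J=(-1)^{|I\cap J|}P_JP_I$. Put $N=\binom m4$ and
$$\kappa=\sum_{j=0}^4(-1)^j\binom4j\binom{m-4}{4-j}=\frac{(m-8)^4-(6m-8)(m-8)^2+3m(m-2)}{24}.$$
With $q(y)=|y|^4$, we find
$$3\la q,q\ra=l(l+2),\qquad 3\la G,q\ra=2Nl,\qquad 3\la G,G\ra\ge Nl(l+2\kappa).$$
The omitted terms in the last formula are $(\tr P_IP_J)^2$ with $I\ne J$. By \eqref{trace0} they vanish unless $m=8$.

Now use the equality case of the Cauchy--Schwarz inequality. If $G$ is a multiple of $q$, then
\begin{equation}\label{CS}
(l+2\kappa)(l+2)\le4N .
\end{equation}
Conversely, if $m\neq8$ and equality holds in \eqref{CS}, then $G=\frac{2N}{l+2}\,q$.

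Condition $(*)$ gives $l>2m$. Let $l_0$ be the least multiple of $\delta(m)$ that exceeds $2m$, and put $\Lambda=(l_0+2\kappa)(l_0+2)$. The values are as follows.
\begin{center}\small
\begin{tabular}{c|ccccccc}
$m$&5&6&7&8&9&10&11\\\hline
$l_0$&16&16&16&24&32&32&64\\
$\kappa$&$-3$&$-1$&3&6&6&2&$-6$\\
$\Lambda$&180&252&396&936&1496&1224&3432\\
$4N$&20&60&140&280&504&840&1320
\end{tabular}

\medskip
\begin{tabular}{c|cccccc}
$m$&12&13&14&15&16&17\\\hline
$l_0$&64&128&128&128&128&256\\
$\kappa$&$-17$&$-29$&$-39$&$-43$&$-36$&$-12$\\
$\Lambda$&\textbf{1980}&9100&6500&\textbf{5460}&\textbf{7280}&59856\\
$4N$&\textbf{1980}&2860&4004&\textbf{5460}&\textbf{7280}&9520
\end{tabular}
\end{center}
The left side of \eqref{CS} increases strictly for $l\ge l_0$. So for $m\le17$, inequality \eqref{CS} holds only in the three stated cases, and there it is an equality.

For $m\ge18$ we have $(m-8)^2\ge6m-8$, so $\kappa>0$. Also $l^2\ge\delta(m)^2\ge2^{m-2}>4N$. Hence \eqref{CS} fails.
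\end{proof}

\begin{rem}
For $m=12$ and $m=16$, the space $E_+(P_0)$ carries the isotropy representation of $E_7/Spin(12)Sp(1)$ and of $E_8/Spin(16)$ respectively. The restricted Weyl groups $F_4$ and $E_8$ have no basic invariant of degree four. This accounts for two of the three equalities in the table.
\end{rem}

\subsection{Proof of Theorem \ref{thm3}}
By Section \ref{sec3}, a focal submanifold that is not of type $(*)$ is critical for all geometric functionals. So let $M=M_+$ satisfy $(*)$. By Theorem \ref{thm1} and Lemma \ref{lem:quartic}, it suffices to decide when $\EL(\tr A^2)=0$.

Suppose $\EL(\tr A^2)=0$. Let $y_1,y_2\in E_+(P_0)$ have squared length $\frac12$. Since $l>2m$, some $z\in E_-(P_0)$ with $|z|^2=\frac12$ is orthogonal to all the vectors $P_jy_1$ and $P_jy_2$, $1\le j\le m$. By \eqref{yz}, both $y_1+z$ and $y_2+z$ lie in $M_+$. Lemma \ref{lem:E} gives
$$G(y_1)=G(z)=G(y_2).$$
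By Lemma \ref{lem:G}, $(m_1,m_2)$ is $(12,51)$, $(15,112)$ or $(16,111)$.

Conversely, in these three cases Lemmas \ref{lem:E} and \ref{lem:G} show that $\la\EL(\tr A^2),P_0x\ra=0$ on $M_+$. Any element of $\Sigma$ can be taken as $P_0$, so $\EL(\tr A^2)=0$. \qed

\section{$M_+$ of FKM-type and conformal functionals}

It remains to prove (ii)$\Rightarrow$(iv) in Theorem \ref{thm2}. For each $M_+$ satisfying $(*)$, we must find a conformal functional for which it is not critical. Let $\rho$ denote the constant value of $|h|$ on $M_+$.

\subsection{A criterion}

\begin{lem}\label{lem:crit}
Let $f(h)$ be a polynomial and $\nu(h)$ a polynomial map with values in $\R^p$, respectively invariant and equivariant under $O(n)\times O(p)$. Suppose that on $M_+$ the function $f$ is not constant and the normal field $\nu$ is not identically zero. Then $M_+$ is not critical for some conformal functional.
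\end{lem}

\begin{proof}
Put $u(h)=\tr(S_{\nu(h)}A)$ and $\hat h=\rho\,h^\circ/|h^\circ|$. Consider the conformal integrands
$$L_k=|h^\circ|^n\,u(\hat h)\,f(\hat h)^k,\qquad k=0,1,2 .$$
On $M_+$ we have $\hat h=h$ and $\tr(S_aA)=0$ for all $a$. Hence $u=0$ on $M_+$, and the gradient of $u$ along $M_+$ is
$$W_a=\la\nu,\xi_a\ra A+S_aS_\nu+S_\nu S_a .$$
The differential of $h\mapsto\hat h$ along $M_+$ is the orthogonal projection onto the trace-free tensors orthogonal to $h$. Since $\la W,h\ra=3\tr(S_\nu A)=0$, the gradient of $L_k$ along $M_+$ is $\rho^nf^kW^\circ$, where $W^\circ$ is the trace-free part of $W$.

By \eqref{EL}, $\EL(L_k)=\rho^n\big(\Div\Div(f^kW^\circ)+f^kY\big)$ with a normal field $Y$ independent of $k$. The product rule gives
\begin{equation}\label{second}
\EL(L_2)-2f\,\EL(L_1)+f^2\,\EL(L_0)=2\rho^n\,W^\circ(X,X),\qquad X=\nabla f .
\end{equation}

The function $f$ is invariant under the flows of the $K_{ab}$, so $X\perp K_{ab}$. By \eqref{SX} and \eqref{AB},
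$$\la AX,X\ra=(m+1)|X|^2,\qquad |S_\nu X|^2=|\nu|^2|X|^2 .$$
The operator $\la W,\nu\ra=|\nu|^2A+2S_\nu^2$ has trace $2m_2(m+3)|\nu|^2$. Therefore
$$\la W^\circ(X,X),\nu\ra=(m+3)\Big(1-\frac{2m_2}n\Big)|\nu|^2|X|^2=\frac{m(m+3)}n\,|\nu|^2|X|^2 .$$
The fields $\nu$ and $X$ are real analytic on the connected manifold $M_+$, and neither vanishes identically. So they are both nonzero at some point. By \eqref{second}, one of the $\EL(L_k)$ is nonzero.
\end{proof}

\subsection{The general case}
Assume $(*)$, and exclude the three pairs of Theorem \ref{thm3}. Then $\EL(\tr A^2)\not\equiv0$. By Lemma \ref{lem:E}, the field $\nu=\sum_a\tr(S_aA^2)\xi_a$ is not identically zero. If $\tr A^2$ is not constant on $M_+$, Lemma \ref{lem:crit} applies with $f=\tr A^2$.

Suppose instead that $\tr A^2$ equals a constant $c$ on $M_+$. Let $f_0(h)$ be the polynomial $\tr A^2$ evaluated at $h^\circ$. Every term of $f_0-\tr A^2$ contains a factor $\tr S_a$. This difference is thus made of traces of words of length at most three, and it is spectral.

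The conformal integrand $L=|h^\circ|^{n-4}f_0$ has the same gradient along $M_+$ as $\rho^{n-4}f_0+c\,|h^\circ|^{n-4}$. By Lemma \ref{lem:EL} and Theorem \ref{thm1},
$$\EL(L)=\rho^{n-4}\EL(\tr A^2)\not\equiv0 .$$

\subsection{The cases $(12,51)$, $(15,112)$ and $(16,111)$}
Here the polynomials of degree four give no information, and we construct $f$ and $\nu$ of higher degree. Put $r=\lfloor m/2\rfloor$.

For a unit normal $\eta=Px$ with $P\in\Sigma$, the operator $\Pi_\eta=\frac12(S_\eta^2-S_\eta)$ is the orthogonal projection onto $T_xM_+\cap E_+(P)$. Let $\psi(x,\eta)$ be the largest eigenvalue of $\Pi_\eta B\Pi_\eta$. It is a continuous function on the unit normal bundle.

\begin{lem}\label{lem:psi}
In the three cases we have $\psi\le r/2$. There is a point $x_0\in M_+$ at which $\psi(x_0,\eta)=r/2$ for exactly one $\eta$. There is a point $x_1\in M_+$ at which $\psi(x_1,\eta)<r/2$ for all $\eta$.
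\end{lem}

\begin{proof}
All the sets whose dimensions we count are semialgebraic.

\emph{Step 1: extremal vectors.} Call $y\in E_+(P_0)$ \emph{$P_0$-extremal} if $|y|^2=\frac12$ and, for some orthonormal basis $P_1,\dots,P_m$ of $P_0^\perp\subset\Span\{P_a\}$, the commuting complex structures $J_k=P_{2k-1}P_{2k}$ satisfy
\begin{equation}\label{ext}
J_1y=J_2y=\dots=J_ry .
\end{equation}
Such vectors exist: take a common eigenvector of the symmetric involutions $J_1J_k$, and change the signs of some $P_{2k}$.

The solutions of \eqref{ext} form the image of the projection $\prod_{k=2}^r\frac12(\Id-J_1J_k)$ on $E_+(P_0)$. Expand the product and apply \eqref{trace0}. At most two terms have nonzero trace, so the image has dimension at most $2^{2-r}l\le4$.

This image is also the $(-r^2)$-eigenspace of $(\sum_kJ_k)^2$, so it depends only on $\sum_kJ_k$. That element ranges over an $O(m)$-orbit of dimension $\binom m2-r^2$. Hence the $P_0$-extremal vectors form a set of dimension at most
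$$d=\binom m2-r^2+3 .$$
For $m=12,15,16$ we get $d=33,59,59$ and $l-m-2=50,111,110$. In each case
\begin{equation}\label{dim}
d+m-1<l-m-2 .
\end{equation}

\emph{Step 2: the upper bound.} Let $\eta=P_0x$ and $x=y+z$ as in \eqref{yz}. For $X\in T_xM_+\cap E_+(P_0)$ we have $\la X,K_{0j}\ra=\la X,P_jx\ra=0$. Thus
$$\la BX,X\ra=\sum_{1\le i<j\le m}\la X,P_iP_jy\ra^2=\max_\beta\la X,\beta y\ra^2,$$
where $\beta$ runs over the sums $\sum_{1\le i<j\le m}b_{ij}P_iP_j$ with $\sum b_{ij}^2=1$.

In a suitable orthonormal basis of $P_0^\perp$ we can write $\beta=\sum_{k=1}^rb_kJ_k$ with $b_k\ge0$ and $\sum b_k^2=1$. Then
$$|\beta y|\le|y|\sum_kb_k\le\sqrt{r/2}.$$
So $\psi(x,\eta)\le r/2$, and equality forces $y$ to be $P_0$-extremal. Conversely, equality holds if $y$ satisfies \eqref{ext} and $J_1y\in T_xM_+$.

\emph{Step 3: the point $x_1$.} If $\psi(x,Px)=r/2$, then $x=y+z$, where $y$ is $P$-extremal. Given $P$ and $y$, the vector $z$ lies in a sphere of dimension $l-m-1$, by \eqref{yz}. Such points $x$ form a set of dimension at most $m+d+(l-m-1)$. By \eqref{dim}, this is less than $2l-m-2=\dim M_+$. Choose $x_1$ outside this set.

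\emph{Step 4: the point $x_0$.} Fix $y\in E_+(P_0)$ with $|y|^2=\frac12$ satisfying \eqref{ext}. Let $\mathcal S$ be the set of $z\in E_-(P_0)$ with $|z|^2=\frac12$ that are orthogonal to all $P_jy$ and $P_jJ_1y$, $1\le j\le m$.

If $\{j,j'\}=\{2k-1,2k\}$, then $P_jJ_1y=P_jJ_ky=\pm P_{j'}y$. So at most $m+1$ independent linear conditions are imposed, and $\mathcal S$ is a sphere of dimension at least $l-m-2$. For $z\in\mathcal S$, the point $x=y+z$ lies in $M_+$ and $J_1y$ is tangent at $x$. Hence $\psi(x,P_0x)=r/2$.

Suppose that also $\psi(x,Px)=r/2$ for some $P\ne P_0$ in $\Sigma$. Write $P=\cos\theta\,P_0+\sin\theta\,Q$, with $0<\theta\le\pi$ and $Q\in\Sigma\cap P_0^\perp$. The orthogonal map
$$\gamma=\cos\tfrac\theta2\,\Id+\sin\tfrac\theta2\,QP_0$$
normalizes $\Span\{P_a\}$ and conjugates $P_0$ to $P$. Since $\frac12(\Id+P)x$ is $P$-extremal, the vector
$$y'=\tfrac12(\Id+P_0)\gamma^{-1}x=\cos\tfrac\theta2\;y+\sin\tfrac\theta2\;Qz$$
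is $P_0$-extremal.

Now $Qz\perp y$ and $\sin\frac\theta2>0$. So $Qz$ is the component of $y'$ orthogonal to $y$, rescaled to squared length $\frac12$. In particular $z$ is determined by the pair $(y',Q)$. The vectors $z$ that arise in this way form a set of dimension at most $d+m-1$, which is less than $\dim\mathcal S$ by \eqref{dim}. Choose $z\in\mathcal S$ outside this set and put $x_0=y+z$.
\end{proof}

The formulas $B=\frac12((m+1)\Id-A)$ and $\Pi_\eta=\frac12(S_\eta^2-S_\eta)$ are polynomial in $h$. For a positive integer $s$, define
$$w_s(\eta)=\tr\big[(\Pi_\eta B\Pi_\eta)^s\big],\qquad f_s=\int_{S^{p-1}}w_s(\eta)\,d\eta,\qquad \nu_s=\int_{S^{p-1}}w_s(\eta)\,\eta\,d\eta .$$
Then $f_s$ is an invariant polynomial in $h$, and $\nu_s$ is an equivariant one.

On $M_+$ the operator $B$ is positive semidefinite, so $\psi^s\le w_s\le n\psi^s$. As $s\to\infty$, it follows that $f_s(x)^{1/s}\to\max_\eta\psi(x,\eta)$. At $x_0$, the probability measures $w_s\,d\eta/f_s$ concentrate at the unique maximum point of $\psi(x_0,\cdot)$. Hence $\nu_s(x_0)/f_s(x_0)$ tends to a unit vector.

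For large $s$ we therefore have $f_s(x_0)\ne f_s(x_1)$ and $\nu_s(x_0)\ne0$. Lemma \ref{lem:crit} applies in the three remaining cases, and the proof of Theorem \ref{thm2} is complete. \qed

\end{document}
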